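\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\p}{\partial}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Db}{\mathbb D}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1:}}}

\begin{document}

\title[Stochastic hydrostatic Euler equations by finite differences]
{Pathwise Solutions for Stochastic Hydrostatic Euler Equations:
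A Short Proof by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Lin showed that the two-dimensional stochastic hydrostatic Euler
equations have a unique maximal pathwise solution in Sobolev spaces when the
initial data satisfy the local Rayleigh condition. We give a short,
self-contained proof. Derivatives are replaced by difference quotients along
four affine self-maps of the channel. This gives an It\^o equation with locally
Lipschitz coefficients in a Hilbert space, which retains the hydrostatic
cancellation exactly. One linear energy estimate then yields uniform bounds,
convergence, uniqueness and continuity in time. The proof needs no viscous
theory, no martingale solutions and no smoothing of the data.
\end{abstract}

\maketitle

\section{Introduction}

We consider the stochastic hydrostatic Euler equations, or inviscid primitive
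equations,
\begin{equation}\label{HE}
\begin{gathered}
 du+(u\p_xu+w\p_zu+\p_xp)\,dt=\sigma(u)\,dW,\\
 \p_zp=0,\qquad \p_xu+\p_zw=0,\qquad w|_{z=0,1}=0,\qquad u(0)=u_0,
\end{gathered}
\end{equation}
on $\Db=\mathbb T\times(0,1)$, where $\mathbb T=\mathbb R/\mathbb Z$. The
unknowns are the velocity $(u,w)$ and the pressure $p$, and the noise is of
It\^o type. Since $w$ is recovered from $\p_xu$, the term $w\p_zu$ costs one
horizontal derivative. This loss can be compensated under the local Rayleigh
condition
\begin{equation}\label{rayleigh}
 \p_z^2u\geq\kappa>0.
\end{equation}

\smallskip
{\noindent\bf Main Results.} We prove the following theorem. The spaces and the
notion of solution are defined in Sections~\ref{sec:prelim}
and~\ref{sec:notion}.

\begin{theorem}\label{thm:main}
Fix a stochastic basis carrying $W$, an integer $s\geq5$, and
$\kappa\in(0,\frac12)$. Let $\sigma$ satisfy \eqref{noise}, and let
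$u_0\in L^2(\Omega;\Dc_{s,2\kappa})$ be $\Fc_0$-measurable. Then \eqref{HE} has
a maximal pathwise solution $(u,\{\eta_n\},\xi)$, with $\eta_n>0$ almost surely.
Any two local pathwise solutions agree up to the smaller of their stopping
times, and $u$ and $\xi$ are unique.
\end{theorem}

For $s\geq6$ this is the main theorem of Hu and Lin \cite[Theorem~1.1]{HL}.
Condition \eqref{noise} is their noise condition, taken at the Sobolev indices
$s-1$ and $s$. They display it with one index and apply it at $s-1$, $s$ and
$s+1$; see Remark~\ref{rmk:noise}.

\smallskip
{\noindent\bf Related literature.} For general Sobolev data the deterministic
problem is ill-posed \cite{Ren,HKN}, although it is locally solvable for
analytic data \cite{KTVZ}. Convex profiles were first treated by Brenier
\cite{Bre}. Masmoudi and Wong \cite{MW} developed the $H^s$ theory under
\eqref{rayleigh}; see \cite{SW} for an axisymmetric version. Their key idea,
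which we also use, is to weight the vorticity energy by $1/\p_z^2u$, so that the
term losing a derivative integrates to zero.

In the stochastic case, analytic martingale solutions were constructed in
\cite{HL0}, and the Sobolev theory is due to \cite{HL}. The proof in \cite{HL}
starts from the horizontally viscous stochastic equations \cite{SS}. It obtains
martingale solutions by compactness, and passes to pathwise solutions by the
Gy\"ongy--Krylov criterion. It then recovers continuity in the top norm from
smoothed data, estimates of order $s+1$, and an abstract Cauchy lemma in the
style of \cite{GV}. We take from \cite{HL} the use of a cut-off that preserves
\eqref{rayleigh} and the application of It\^o's formula to the weighted energy.
None of its results is used.

Two other ideas are borrowed. Existence proofs by difference schemes with
nonnegative coefficients go back to Friedrichs \cite{Fr}. Replacing stochastic
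compactness by direct convergence in a weaker norm is the strategy of
\cite{LLT,MRT,TW}.

\smallskip
{\noindent\bf Main contribution.}
1. We introduce an approximation suited both to the walls and to the weight.
Vertical differences are taken along the contractions of $[0,1]$ toward its two
endpoints, so no extension or boundary condition is needed. The discrete version
of $\p_z^2u$ is an average of $\p_z^2u$. It is therefore positive and can serve
as the weight, and the cancellation of \cite{MW} then holds without error.

2. We estimate only one linear equation (Lemma~\ref{lem:ito}). Applied to
$\nabla\p_zu$, it gives the uniform bound. Applied to the difference of two
solutions, it gives convergence and uniqueness. Applied to difference quotients
of one solution, it gives continuity in the top norm.

\smallskip
Section~\ref{sec:approx} contains the scheme and the linear estimate, and
Section~\ref{sec:unique} compares two solutions. The theorem is proved in
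Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $k:=s-1\geq4$.

\subsection{Function spaces and stochastic settings}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\Db)$, and $|\cdot|_j$ for the norm of $H^j=H^j(\Db)$. Set
\begin{gather*}
 H=\Big\{u\in L^2:\int_0^1u\,dz\text{ does not depend on }x\Big\},\\
 \Dc_j=\{u\in H\cap H^j:\p_zu\in H^j\},\qquad
 \Dc_{s,\kappa}=\{u\in\Dc_s:\kappa\leq\p_z^2u\leq1/\kappa\}.
\end{gather*}
Let $Gf$ solve $\p_z^2Gf=f$ with $Gf|_{z=0,1}=0$. The operator $G$ is integration
in $z$ against a symmetric Green function. It is self-adjoint on $L^2$, commutes
with translations in $x$, and satisfies $|Gf|_j+|\p_zGf|_j\leq C|f|_j$. For
$u\in\Dc_j$ we always write $v=\p_zu$ and $m=\int_\Db u$. Then
\[
 u=m+\p_zGv,\qquad w=-\p_xGv.
\]
Thus $u\mapsto(m,v)$ identifies $\Dc_j$ with $\mathbb R\times H^j$. We use the
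Hilbert norm
\[
 \|u\|_j^2=m^2+|v|_j^2,
\]
which controls $|u|_j$ and is equivalent to the norm $\|u\|+|v|_j$ of \cite{HL}.
On $\Dc_{s,\kappa}$, $\|u\|_s$ is also comparable to their weighted quantity
$\|u\|_{\tilde s}$.

The basis $(\Omega,\Fc,(\Fc_t),\Pb)$ satisfies the usual conditions, and
$W=\sum_le_lW^l$ is a cylindrical Wiener process on a separable Hilbert space
$\Uc$ with orthonormal basis $(e_l)$. For operators defined on $\Uc$, the symbols
$\|\cdot\|$ and $|\cdot|_j$ denote the Hilbert--Schmidt norms into $L^2$ and
$H^j$.

We use It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality in
Hilbert spaces \cite[Chapter~4]{DZ}. We also use the basic existence theorem
(\cite[Theorem~7.2]{DZ} and the usual truncation). It states that an It\^o
equation in a separable Hilbert space, with coefficients that are Lipschitz on
bounded sets and grow at most linearly, has a unique global continuous solution
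for each square integrable $\Fc_0$-measurable datum. The supremum of its norm on
any bounded time interval is square integrable.

\subsection{Assumption on the noise}
For $u,u'\in\Dc_s$ and $j\in\{s-1,s\}$, we assume
\begin{equation}\label{noise}
\begin{aligned}
 \|\sigma(u)\|&\leq C(1+\|u\|),&
 \|\sigma(u)-\sigma(u')\|&\leq C\|u-u'\|,\\
 |\p_z\sigma(u)|_j&\leq C(1+\|u\|_j),&\qquad
 |\p_z\sigma(u)-\p_z\sigma(u')|_j&\leq C\|u-u'\|_j.
\end{aligned}
\end{equation}

\begin{remark}\label{rmk:noise}
These are the four inequalities of \cite[Section~2.2]{HL}. They are displayed
there with the single letter $s$, but are applied at three indices. The a priori
bounds use $s$. The uniqueness proof \cite[Proposition~5.1]{HL} uses $s-1$, since
it bounds the noise terms by the $\Dc_{s-1}$ norm of the difference of two
solutions. The argument with smoothed data \cite[Section~6.2]{HL} uses $s+1$. We
keep the first two indices and drop the third. If the display in \cite{HL} were
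read at the index $s$ alone, the bounds at $s-1$ would be an additional
hypothesis, both there and here. We make no claim under that reading.
\end{remark}

\begin{example}
The model noise of \cite{HL} is $\sigma(u)e_l=\psi_lu+\chi_l$, where the
$W^{s+1,\infty}$ norms of $\psi_l$ and $\chi_l$ are square summable. It satisfies
\eqref{noise} by the Leibniz rule.
\end{example}

\subsection{Preliminary estimates}
We use $H^2\subset C(\overline\Db)$ and the classical Moser inequalities
\cite[Appendix]{KM}, which hold on $\Db$ by extension. For $j\geq2$ and
$|\alpha|\leq j$,
\begin{align}
 |fg|_j&\leq C(\|f\|_\infty|g|_j+|f|_j\|g\|_\infty),\label{product}\\
 \|D^\alpha(fg)-fD^\alpha g\|
 &\leq C(\|\nabla f\|_\infty|g|_{j-1}+|f|_j\|g\|_\infty).\label{commutator}
\end{align}
Integration by parts and the trace inequality
$\|F\|^2_{L^2(\p\Db)}\leq C\|F\||F|_1$ give
\begin{equation}\label{trace}
 |\langle\p F,\Phi\rangle|\leq C\|F\|^{1/2}|F|_1^{1/2}|\Phi|_1,
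 \qquad\p\in\{\p_x,\p_z\}.
\end{equation}

Consider the vector fields
\[
 \ell_1=(1,0),\qquad\ell_2=(-1,0),\qquad\ell_3=(0,-z),\qquad\ell_4=(0,1-z).
\]
For $0\leq h\leq\frac12$, each affine map $\mathrm{id}+h\ell_i$ sends
$\overline\Db$ into itself. Define
\[
 S_i^hf=f\circ(\mathrm{id}+h\ell_i),\qquad
 \delta_i^hf=\frac{S_i^hf-f}h\quad(h>0),\qquad
 \delta_i^0f=\ell_i\cdot\nabla f.
\]
We drop the superscript $h$ when it is clear.

\begin{lemma}\label{lem:diff}
The following statements hold uniformly for $h\in[0,\frac12]$.
\begin{enumerate}
\item[(i)] $|S_if|_j\leq C|f|_j$, $|\delta_if|_j\leq C|f|_{j+1}$, and
$|\delta_i^hf-\delta_i^0f|_j\leq Ch|f|_{j+2}$. As $h\to0$, $S_i^hf\to f$ in $H^j$
for $f\in H^j$. If the one partial derivative of $f$ occurring in
$\ell_i\cdot\nabla f$ also lies in $H^j$, then $\delta_i^hf$ is bounded in $H^j$
by the norm of that derivative, up to a constant, and converges there to
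$\delta_i^0f$.
\item[(ii)] $\delta_i$ commutes with $\p_x$ and $\p_z$, except that
$\p_z\delta_i=\delta_i\p_z-S_i\p_z$ for $i=3,4$. Hence
$\|D^\alpha\delta_if-\delta_iD^\alpha f\|\leq C|f|_{|\alpha|}$.
\item[(iii)] If $c\geq0$ is Lipschitz and $f\in L^2$ (with $f\in H^1$ if $h=0$),
then
\[
 \langle c\,\delta_if,f\rangle\leq(\|c\|_\infty+\|\nabla c\|_\infty)\|f\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $S_i$ follow from a change of variables and the density of
smooth functions. The rest of (i) follows from
$\delta_i^hf=\int_0^1\ell_i\cdot S_i^{yh}\nabla f\,dy$. Part (ii) is the chain
rule, since $\p_zS_i=(1-h)S_i\p_z$ for $i=3,4$.

For (iii), let $h>0$. Pointwise, $2f\delta_if\leq\delta_i(f^2)$ and
$c\leq S_ic+h\|\nabla c\|_\infty$. Also $\int S_iF\leq(1+2h)\int F$ for $F\geq0$.
Therefore
\[
 2h\langle c\,\delta_if,f\rangle\leq\int c\,S_i(f^2)-\int cf^2
 \leq(1+2h)\int(c+h\|\nabla c\|_\infty)f^2-\int cf^2.
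\]
This proves (iii) for $h>0$. The case $h=0$ follows by passing to the limit.
\end{proof}

The discrete counterparts of $v\mapsto w$ and of $\p_z$ are
\[
 \Lambda_h=-\tfrac12(\delta_1-\delta_2)G,\qquad Z_h=\delta_4-\delta_3.
\]
Thus $\Lambda_0=-\p_xG$ and $Z_0=\p_z$, while
\begin{equation}\label{average}
 Z_hf(x,z)=\int_0^1(\p_zf)\big(x,(1-h)z+hy\big)\,dy.
\end{equation}
The operator $\Lambda_h$ commutes with $\p_x$, and $\Lambda_hf$ vanishes at
$z=0,1$. Since $\delta_1-\delta_2$ is skew-symmetric and commutes with $G$,
\begin{equation}\label{Lambda}
 \langle\Lambda_hf,f\rangle=0,\qquad
 |\Lambda_hf|_j+|\p_z\Lambda_hf|_j\leq C|f|_{j+1}.
\end{equation}
For $h=0$, the first identity is the cancellation of \cite{MW}. Finally,
\eqref{product} gives
\begin{equation}\label{quadratic}
 |(\Lambda_hf)(Z_hf)|_k\leq C|f|_3|f|_s.
\end{equation}

\section{Notion of Solutions}\label{sec:notion}

As in \cite{HL}, the momentum equation is understood after orthogonal projection
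onto $H$, which removes the pressure. The projection of $f$ vanishes exactly when
$\p_zf=0$ and $\int_\Db f=0$. Since $\int_\Db(u\p_xu+w\p_zu)=0$, system
\eqref{HE} is equivalent to
\begin{equation}\label{vort}
 dv+(u\p_xv+w\p_zv)\,dt=\p_z\sigma(u)\,dW,\qquad dm=\bar\sigma(u)\,dW,
\end{equation}
where $\bar\sigma(u)=\int_\Db\sigma(u)$.

\begin{definition}\label{def:solution}
Let $\eta$ be a stopping time. We call $(u,\eta)$ a \emph{convex solution} if
$u(\cdot\wedge\eta)$ is adapted, is continuous in $\Dc_s$, starts from $u_0$, and
satisfies \eqref{vort} and $\min_{\overline\Db}\p_z^2u>0$ up to time $\eta$.
\begin{enumerate}
\item[(i)] A convex solution is a \emph{local pathwise solution} if
$u(\cdot\wedge\eta)\in L^2(\Omega;C([0,T];\Dc_{s,\kappa}))$ for every $T>0$.
\item[(ii)] Put $\Delta(t)=\|\p_z^2u(t)-\p_z^2u_0\|_\infty$. A \emph{maximal
pathwise solution} $(u,\{\eta_n\},\xi)$ consists of local pathwise solutions
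$(u,\eta_n)$ with $\eta_n\uparrow\xi$, such that $\Delta<\kappa/4$ on $[0,\xi)$
and, almost surely on $\{\xi<\infty\}$,
\begin{equation}\label{alternative}
 \sup_{t<\xi}\|u(t)\|_s=\infty\qquad\text{or}\qquad
 \sup_{t<\xi}\Delta(t)=\frac\kappa4.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
Items (i) and (ii) are \cite[Definition~3.2]{HL}. We have made explicit that the
solution is stopped the first time $\Delta$ reaches $\kappa/4$, as it is in the
construction there. This convention is what makes $\xi$ unique.
\end{remark}

\section{Approximate Solutions}\label{sec:approx}

\subsection{The cut-off}
For $u\in\Dc_k$, let
\[
 N(u)=\max\Big\{\|u\|_k,\ \frac1{\min\p_zv}\Big\},
\]
with $N(u)=\infty$ if $\min\p_zv\leq0$. Fix $R\geq1$ and set
\[
 K=\{u\in\Dc_k:N(u)\leq R+1\},\qquad
 \theta(u)=\min\{1,(R+1-N(u))_+\}.
\]
The set $K$ is closed. The function $\theta$ is Lipschitz on $\Dc_k$, because it
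is the minimum of a Lipschitz function of $\|u\|_k$ and a Lipschitz function of
$\min\p_zv$. From now on, constants may depend on $R$, $s$ and $\sigma$. They
depend on $h$ only where indicated.

\subsection{The approximation scheme}
Let $w_h=\Lambda_hv$. By \eqref{Lambda}, there is a constant $\mu$ such that
$\|u\|_\infty+\|\p_zw_h\|_\infty\leq\mu$ for all $u\in K$ and all $h$. Define
\begin{gather*}
 A_h(u)f=\sum_{i=1}^4c_i\,\delta_if,\qquad a=Z_hv,\\
 c_1=\mu-u,\qquad c_2=\mu,\qquad c_3=\mu(1-z)+w_h,\qquad c_4=\mu z-w_h.
\end{gather*}
At $h=0$ the terms containing $\mu$ cancel, and $A_0(u)f=-u\p_xf-w\p_zf$. For
$h\in[0,\frac12]$ we study
\begin{equation}\label{scheme}
 dv=\theta(u)A_h(u)v\,dt+\theta(u)\p_z\sigma(u)\,dW,\qquad
 dm=\theta(u)\bar\sigma(u)\,dW.
\end{equation}
For $h=0$, this agrees with \eqref{vort} as long as $N(u)\leq R$. By a
\emph{solution of \eqref{scheme}} we mean an adapted process with values in
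$K\cap\Dc_s$, whose paths are continuous in $\Dc_k$ and locally bounded in
$\Dc_s$, and which satisfies \eqref{scheme} in $H^k\times\mathbb R$, possibly
only up to a stopping time. Such a process is predictable in $\Dc_s$, since
closed balls of $\Dc_s$ are closed in $\Dc_k$.

Let $u\in K\cap\Dc_s$. As $w_h$ vanishes on the walls, we have
$|w_h|\leq\mu\min\{z,1-z\}$. Together with \eqref{average}, this gives
\begin{equation}\label{positive}
 c_i\geq0,\qquad a\geq\frac1{R+1}.
\end{equation}
Since $k\geq4$ and $\|u\|_s\geq1/(R+1)$, Lemma~\ref{lem:diff}(i) and
\eqref{Lambda} also give
\begin{gather}
 |c_i|_3+|\p_zc_i|_3+|a|_3\leq C,\qquad
 |c_i|_k+|\p_zc_i|_k+|a|_k\leq C\|u\|_s,\label{coeff}\\
 |A_h(u)v-A_0(u)v|_{k-1}\leq Ch\|u\|_s.\label{consistent}
\end{gather}

\subsection{The linear estimate}
For $u\in K\cap\Dc_s$ and $\lambda\in\{0,1\}$, set
\[
 L^\lambda f=A_h(u)f-\lambda\,a\,\Lambda_hf,\qquad
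 (f,g)_a=\sum_{|\alpha|\leq k}\int_\Db\frac{D^\alpha f\,D^\alpha g}a.
\]
The operator $L^0$ is the transport part of the scheme, and $L^1$ is the
principal part of its linearization. By \eqref{positive} and \eqref{coeff},
$(f,f)_a$ is comparable to $|f|_k^2$.

\begin{lemma}\label{lem:energy}
Let $f\in H^k$, with $f\in H^s$ if $h=0$. Then
\[
 (L^\lambda f,f)_a\leq C\big(|f|_k^2+\|u\|_s^2|f|_3^2\big).
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\leq k$. By \eqref{commutator}, Lemma~\ref{lem:diff}(i)--(ii),
\eqref{Lambda} and \eqref{coeff},
\[
 D^\alpha L^\lambda f=\sum_ic_i\,\delta_iD^\alpha f
 -\lambda\,a\,D^\alpha\Lambda_hf+r_\alpha,\qquad
 \|r_\alpha\|\leq C\big(|f|_k+\|u\|_s|f|_3\big).
\]
Multiply by $D^\alpha f/a$ and integrate. The functions $c_i/a$ are nonnegative
and bounded in $W^{1,\infty}$, so Lemma~\ref{lem:diff}(iii) bounds the
contribution of the sum from above by $C|f|_k^2$. In the second term the weight
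cancels, leaving $-\lambda\langle D^\alpha\Lambda_hf,D^\alpha f\rangle$. If
$D^\alpha$ contains only $x$-derivatives, this vanishes by \eqref{Lambda}.
Otherwise $\|D^\alpha\Lambda_hf\|\leq|\p_z\Lambda_hf|_{k-1}\leq C|f|_k$. Summing
over $\alpha$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $u$ solve \eqref{scheme} up to a bounded stopping time $\tau$. Let $f$ be an
It\^o process in $H^k$ such that, on $[0,\tau]$,
\[
 df=\big(\theta(u)L^\lambda f+r\big)dt+\gamma\,dW.
\]
If $h=0$, suppose also that the paths of $f$ are bounded in $H^s$. Then
\[
 \Eb\sup_{[0,\tau]}|f|_k^2\leq C\,\Eb|f(0)|_k^2
 +C\,\Eb\int_0^\tau\Big(|f|_k^2+\|u\|_s^2|f|_3^2+|(r,f)_a|+|\gamma|_k^2\Big)dt.
\]
\end{lemma}

\begin{proof}
Applying $Z_h$ to \eqref{scheme} gives $da=b\,dt+q\,dW$, where
\[
 |b|_2+|q|_2\leq C\big(|A_h(u)v|_3+|\p_z\sigma(u)|_3\big)\leq C
\]
by \eqref{coeff} and \eqref{noise}. In particular, the functions $q_l=qe_l$
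satisfy $\|b\|_\infty+\sum_l\|q_l\|_\infty^2\leq C$.

Extend $1/a$ smoothly to real values $a<1/(R+1)$. Since $H^2\subset L^\infty$,
the map $(a,f)\mapsto(f,f)_a$ is then smooth on $H^2\times H^k$, and its
derivatives are bounded on bounded sets. Write $f_\alpha=D^\alpha f$ and
$\gamma_{\alpha l}=D^\alpha\gamma e_l$. It\^o's formula reads
\[
 d(f,f)_a=\big[2(\theta L^\lambda f+r,f)_a+\rho\big]dt+d\mathcal M,
\]
where
\begin{align*}
 \rho&=\sum_\alpha\int_\Db\Big[-\frac{bf_\alpha^2}{a^2}
 +\frac1a\sum_l\Big(\gamma_{\alpha l}-\frac{f_\alpha q_l}a\Big)^2\Big],\\
 d\mathcal M&=\sum_{l,\alpha}\Big(\int_\Db\frac{2f_\alpha\gamma_{\alpha l}}a
 -\frac{f_\alpha^2q_l}{a^2}\Big)dW^l.
\end{align*}
Hence $|\rho|\leq C(|f|_k^2+|\gamma|_k^2)$ and
$d\langle\mathcal M\rangle\leq C|f|_k^2(|f|_k^2+|\gamma|_k^2)\,dt$. By the BDG and
Young inequalities, for each $\eps>0$,
\[
 \Eb\sup_{[0,\tau]}|\mathcal M|\leq\eps\,\Eb\sup_{[0,\tau]}|f|_k^2
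 +C_\eps\,\Eb\int_0^\tau(|f|_k^2+|\gamma|_k^2)\,dt.
\]
Now apply Lemma~\ref{lem:energy} and absorb the first term on the right. To
justify the absorption, first stop when $|f|_k\geq n$, and then let $n\to\infty$.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:uniform}
Let $u_0\in L^2(\Omega;\Dc_s)$ be $\Fc_0$-measurable with $N(u_0)\leq R$. For
each $h\in(0,\frac12]$, system \eqref{scheme} has a global solution $u^h$ that
starts from $u_0$ and is continuous in $\Dc_s$. For every $T>0$,
\begin{equation}\label{uniform}
 \sup_h\,\Eb\sup_{[0,T]}\|u^h\|_s^2\leq C_T\,\Eb\|u_0\|_s^2.
\end{equation}
\end{proposition}

\begin{proof}
For $h>0$, the operators $\delta_i$ and $\Lambda_h$ are bounded on $H^s$. Thus
$u\mapsto A_h(u)v$ is a continuous quadratic polynomial from $\Dc_s$ to $H^s$.
By \eqref{product}, $|A_h(u)v|_s\leq C_h\|u\|_s$ on $K$. The coefficients of
\eqref{scheme} are therefore Lipschitz on bounded subsets of $\Dc_s$ and grow at
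most linearly, so there is a unique global continuous solution $u$. If we stop it
when $N(u)$ reaches $R+1$, we obtain another solution, because $\theta$ vanishes
there. By uniqueness, $u$ stays in $K$.

Differentiating the drift and using Lemma~\ref{lem:diff}(ii), we find
\begin{align*}
 \p_x\big(A_h(u)v\big)&=L^1\p_xv-(\p_xu)\,\delta_1v,\\
 \p_z\big(A_h(u)v\big)&=L^0\p_zv+\sum_i(\p_zc_i)\,\delta_iv
 -c_3S_3\p_zv-c_4S_4\p_zv.
\end{align*}
In the first line we used
$(\p_xw_h)(\delta_3-\delta_4)v=-a\,\Lambda_h\p_xv$. By \eqref{product} and
\eqref{coeff}, every term on the right other than $L^1\p_xv$ and $L^0\p_zv$ has
$H^k$ norm at most $C\|u\|_s$.

Apply Lemma~\ref{lem:ito} to $f=\p_xv$ and to $f=\p_zv$. In both cases
$|f|_3\leq C$ and $|f|_k+|r|_k+|\gamma|_k\leq C\|u\|_s$. Moreover,
$\|u\|_s^2\leq(R+1)^2+|\p_xv|_k^2+|\p_zv|_k^2$ and $1\leq C\|u_0\|_s$. Hence
\[
 \Eb\sup_{[0,t]}\|u\|_s^2\leq C\,\Eb\|u_0\|_s^2+C\int_0^t\Eb\|u\|_s^2\,dt',
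\]
and Gr\"onwall's lemma gives \eqref{uniform}.
\end{proof}

\section{Stability and Pathwise Uniqueness}\label{sec:unique}

\begin{proposition}\label{prop:stability}
Let $u$ and $u'$ solve \eqref{scheme}, with steps $h,h'\in[0,\frac12]$
respectively, up to a stopping time $\tau\leq T$. Suppose that $u(0)=u'(0)$ and
that $\|u\|_s,\|u'\|_s\leq M$ on $[0,\tau)$. Then
\[
 \Eb\sup_{[0,\tau]}\|u-u'\|_k^2\leq C_{M,T}\,(h+h')^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $U=u-u'$, $V=v-v'$, $\theta=\theta(u)$ and $\theta'=\theta(u')$. The
operator $L^1$ and the weight $a$ are those of $u$, with step $h$. The definition
of the coefficients $c_i$ and the identity $Z_hv'=a-Z_hV$ give
\[
 A_h(u)v-A_h(u')v'=L^1V+(\Lambda_hV)(Z_hV)-U\delta_1v'.
\]
Consequently $dV=(\theta L^1V+r_0+\theta'e)\,dt+\gamma\,dW$, where
\begin{align*}
 r_0&=\theta\big[(\Lambda_hV)(Z_hV)-U\delta_1v'\big]
 +(\theta-\theta')A_h(u')v',\\
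 e&=A_h(u')v'-A_{h'}(u')v',\qquad
 \gamma=\theta\,\p_z\sigma(u)-\theta'\p_z\sigma(u').
\end{align*}
By \eqref{quadratic}, \eqref{noise} and the Lipschitz continuity of the cut-off,
$|r_0|_k+|\gamma|_k\leq C_M\|U\|_k$.

For the consistency error, we have $|e|_k\leq C_M$, and \eqref{consistent} gives
$|e|_{k-1}\leq C_M(h+h')$. If $1\leq|\alpha|\leq k$, write $D^\alpha e=\p F$,
where $F$ is a derivative of $e$ of order at most $k-1$. Apply \eqref{trace} with
$\Phi=D^\alpha V/a$, noting that $|\Phi|_1\leq C_M$. The term with $\alpha=0$ is
bounded by the Cauchy--Schwarz inequality. We obtain
\[
 |(e,V)_a|\leq C_M(h+h')^{1/2}.
\]

Now use Lemma~\ref{lem:ito} for $V$. For $m-m'$, which has no drift, use the BDG
inequality and \eqref{noise}. For $t\leq T$, these give
\[
 \Eb\sup_{[0,t\wedge\tau]}\|U\|_k^2
 \leq C_M\,\Eb\int_0^{t\wedge\tau}\Big(\|U\|_k^2+(h+h')^{1/2}\Big)dt'.
\]
Since $\|U\|_k\leq2(R+1)$, Gr\"onwall's lemma applies.
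\end{proof}

\begin{corollary}\label{cor:unique}
Two convex solutions $(u,\eta)$ and $(u',\eta')$ with the same initial value
agree up to time $\eta\wedge\eta'$, almost surely.
\end{corollary}

\begin{proof}
Take $R\geq N(z^2)$. Let $\tau$ be the minimum of $\eta$, $\eta'$, $R$, and the
first time at which one of $N(u)$, $N(u')$, $\|u\|_s$, $\|u'\|_s$ is at least
$R$. On $\{\tau=0\}\in\Fc_0$ there is nothing to prove, and we replace both
processes there by the fixed element $z^2$ of $K$. They then solve \eqref{scheme}
with $h=0$ up to $\tau$, so they agree on $[0,\tau]$ by
Proposition~\ref{prop:stability}. Let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In the first two steps, $R$ is fixed and $N(u_0)\leq R$ almost surely.

\subsection{Step 1: Convergence of the scheme}
Let $u^h$ be given by Proposition~\ref{prop:uniform}. Apply
Proposition~\ref{prop:stability} to $u^h$ and $u^{h'}$, stopped at $T$ or when
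either $\Dc_s$ norm exceeds $M$. Together with \eqref{uniform}, it gives
\[
 \Pb\Big(\sup_{[0,T]}\|u^h-u^{h'}\|_k>\eps\Big)
 \leq\frac{C_T\,\Eb\|u_0\|_s^2}{M^2}+\frac{C_{M,T}(h+h')^{1/2}}{\eps^2}.
\]
Letting $h,h'\to0$ and then $M\to\infty$ shows that $u^h$ is Cauchy in
probability in $C([0,T];\Dc_k)$, for every $T$. Along a subsequence, it converges
almost surely and locally uniformly in time to a continuous adapted process $u$
with values in $K$. The norm $\|\cdot\|_s$, extended by $+\infty$, is lower
semicontinuous on $\Dc_k$. Thus Fatou's lemma and \eqref{uniform} give
$\Eb\sup_{[0,T]}\|u\|_s^2<\infty$.

By \eqref{consistent} and \eqref{uniform}, replacing $A_h$ by $A_0$ in the
equation for $u^h$ produces an error that tends to zero in
$L^2(\Omega\times(0,T);H^{k-1})$. On $K\cap\Dc_s$, the map
$u\mapsto\theta(u)A_0(u)v\in H^{k-1}$ is bounded and Lipschitz for $\|\cdot\|_k$.
By \eqref{noise}, so are the noise coefficients, with values in the
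Hilbert--Schmidt operators into $H^k\times\mathbb R$. Dominated convergence and
the It\^o isometry now show that $u$ satisfies \eqref{scheme} with $h=0$ in
$H^{k-1}\times\mathbb R$. The drift is locally bounded in $H^k$, so the equation
holds in $H^k\times\mathbb R$.

\subsection{Step 2: Continuity in the top norm}
Fix $M$ and $T$, and set $\tau=T\wedge\inf\{t:\|u(t)\|_s>M\}$. This is a stopping
time, because $t\mapsto\|u(t)\|_s$ is lower semicontinuous and the filtration is
right-continuous. In this step, $L^\lambda$ and $a=\p_zv$ are taken with $h=0$.

Fix $i\in\{1,3,4\}$. For $0<\eps\leq\frac12$, write $S=S_i^\eps$,
$\delta=\delta_i^\eps$ and $f_\eps=\delta v$. The process $f_\eps$ is continuous
in $H^k$ and pathwise bounded in $H^s$ on $[0,T]$. The rule
$\delta(FF')=F\,\delta F'+(\delta F)\,SF'$ and Lemma~\ref{lem:diff}(ii) give
\[
 df_\eps=\theta(u)(L^\lambda f_\eps-r_\eps)\,dt
 +\theta(u)\,\delta\p_z\sigma(u)\,dW,
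\]
where
\[
\begin{array}{lll}
 \lambda=1,& r_\eps=(\delta u)\,S\p_xv+\eps(\Lambda_0f_\eps)\,\p_zf_\eps,
 &\text{if }i=1,\\[3pt]
 \lambda=0,& r_\eps=(\delta u)\,S\p_xv+(w+\delta w)\,S\p_zv,
 &\text{if }i=3,4.
\end{array}
\]
For $i=1$ we used $\delta w=\Lambda_0f_\eps$ and $S\p_zv=a+\eps\p_zf_\eps$.

We claim that, for each $t<\tau$, $r_\eps$ is bounded in $H^k$ by $C_M$ and
converges in $H^k$ as $\eps\to0$. By \eqref{quadratic},
\[
 |\eps(\Lambda_0f_\eps)\,\p_zf_\eps|_k\leq C|f_\eps|_3\,|\eps f_\eps|_s
 \leq C|Sv-v|_s\longrightarrow0.
\]
For the other terms, apply Lemma~\ref{lem:diff}(i) in the algebra $H^k$, which
contains $\nabla u$, $\nabla v$, $w$ and $\p_zw$. This proves the claim.
Similarly, $\delta\p_z\sigma(u)$ converges in the Hilbert--Schmidt norm
$|\cdot|_k$ and is bounded by $C_M$. Finally, $f_\eps(0)$ converges in $H^k$ and
is bounded by $C\|u_0\|_s$.

The operator $L^\lambda$ does not depend on $\eps$, so Lemma~\ref{lem:ito}
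applies to $f_\eps-f_{\eps'}$. Gr\"onwall's lemma and dominated convergence yield
\[
 \Eb\sup_{[0,\tau]}|f_\eps-f_{\eps'}|_k^2\longrightarrow0
 \qquad\text{as }\eps,\eps'\to0.
\]
At every time, $f_\eps\to\ell_i\cdot\nabla v$ in $H^k$. Hence
$\ell_i\cdot\nabla v$ is almost surely continuous in $H^k$ on $[0,\tau]$. Now
$\ell_1\cdot\nabla=\p_x$ and $(\ell_4-\ell_3)\cdot\nabla=\p_z$, and almost surely
$\tau=T$ for all large $M$. It follows that $u\in C([0,\infty);\Dc_s)$ almost
surely.

\subsection{Step 3: The maximal solution}
Let $u_0$ be as in Theorem~\ref{thm:main}, so that $N(u_0)<\infty$ almost surely.

\step{Removing the cut-off}
For each integer $R\geq N(z^2)$, apply Steps 1 and 2 to the datum that equals
$u_0$ on $\Omega_R=\{N(u_0)<R\}$ and $z^2$ elsewhere. Call the solution $u^R$. On
$\Omega_R$, let $\zeta_R>0$ be the first time at which $N(u^R)=R$. Outside
$\Omega_R$, set $\zeta_R=0$ and redefine $u^R\equiv u_0$. Then $(u^R,\zeta_R)$ is
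a convex solution.

By Corollary~\ref{cor:unique}, these solutions extend one another and $\zeta_R$
is nondecreasing. They define a process $u$ on $[0,\zeta)$, where
$\zeta=\lim\zeta_R>0$, and $(u,\eta)$ is a convex solution for every stopping
time $\eta<\zeta$. On $\{\zeta<\infty\}$, we have $N(u(\zeta_R))=R$ for all large
$R$. Hence
\begin{equation}\label{blowup}
 \sup_{t<\zeta}N(u(t))=\infty\qquad\text{on }\{\zeta<\infty\}.
\end{equation}

\step{The stopping times}
Define
\[
 \xi=\zeta\wedge\inf\{t<\zeta:\Delta(t)\geq\kappa/4\},\qquad
 \eta_n=n\wedge\xi\wedge\inf\{t<\zeta:\|u(t)\|_s\geq\|u_0\|_s+n\}.
\]
By continuity, $0<\eta_n\uparrow\xi$. As long as $\Delta\leq\kappa/4$, the
assumption $u_0\in\Dc_{s,2\kappa}$ gives $\kappa\leq\p_z^2u\leq1/\kappa$.

If $\xi<\zeta$, then $\Delta(\xi)=\kappa/4$. If $\xi=\zeta<\infty$, then
\eqref{blowup} and the lower bound on $\p_z^2u$ force
$\sup_{t<\xi}\|u(t)\|_k=\infty$. This proves \eqref{alternative}, and it also
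shows that $\eta_n<\zeta$ in every case. Finally,
\[
 \sup_{t\leq\eta_n}\|u(t)\|_s\leq\|u_0\|_s+n\in L^2(\Omega).
\]
Thus each $(u,\eta_n)$ is a local pathwise solution, and $(u,\{\eta_n\},\xi)$ is
maximal.

\step{Uniqueness}
Local pathwise solutions are convex solutions, so they agree by
Corollary~\ref{cor:unique}. In particular, another maximal solution
$(u',\{\eta_n'\},\xi')$ coincides with $u$ on $[0,\xi\wedge\xi')$. On
$\{\xi'<\xi\}$, the process $u$ is continuous in $\Dc_s$ and satisfies
$\Delta<\kappa/4$ on the compact interval $[0,\xi']$. Then $u'$ satisfies neither
alternative in \eqref{alternative}, so this event is null. By symmetry,
$\xi=\xi'$ almost surely. This proves Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}

The threshold $\kappa/4$ enters only in the last step. By \eqref{blowup}, the
solution continues uniquely beyond it, for as long as $\p_z^2u$ stays bounded
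away from zero and $u$ stays bounded in $\Dc_{s-1}$.

The condition $s\geq5$ is used to keep the weight and the coefficients bounded in
$W^{1,\infty}$ under a cut-off in $\Dc_{s-1}$. The noise bounds of index $s$ are
used to solve the scheme and to control the top norm. The Lipschitz bound of
index $s-1$ is used for convergence and uniqueness.

\end{document}
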